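\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Ql}{\mathbf{Q}_\ell}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
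\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A geometric form of Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaremba's conjecture for polynomials concerns the continued fractions of $g/f$, when the denominator $f$ is fixed. We prove its geometric form for every denominator, in every characteristic other than $2$. In a range of degrees that is linear in $\deg f$, the variety of numerators with linear partial quotients has the cohomology predicted by the probabilistic model. We deduce the expected asymptotic formula, with a power saving, in the Grothendieck ring of varieties and over finite fields that are large in terms of $\deg f$.
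\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field and let $f\in k[t]$ be monic of degree $n\geq 1$. If $g\in k[t]$ is coprime to $f$ and $\deg g<n$, then Euclid's algorithm produces an expansion
$$
\frac gf=\cfrac{1}{a_1+\cfrac{1}{\ddots+\cfrac{1}{a_r}}},
$$
with non-constant partial quotients $a_i\in k[t]$. Their degrees add up to $n$, and we call $(\deg a_1,\dots,\deg a_r)$ the \emph{type} of $g$. We are interested in how the type is distributed when $f$ is fixed and only $g$ varies.

Over the integers, Zaremba \cite{zaremba} conjectured that every denominator admits a numerator for which the partial quotients are absolutely bounded. Bourgain and Kontorovich \cite{BK} proved this for almost all denominators, and proofs for all denominators have been announced in preprints of Shkredov \cite{shkredov} and Zhang \cite{zhang}. The number of such numerators is expected to satisfy an asymptotic formula, whose shape is worked out by Cohen \cite{cohen}, but this remains open.

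Over $k=\F_q$ the problem goes back to Niederreiter \cite{nied} and to Mesirov and Sweet \cite{MS}. Let $N(f)$ be the number of $g$ of type $(1,\dots,1)$. It is conjectured that $N(f)>0$ whenever $q\neq 2$. Blackburn \cite{blackburn} proved this for $q\geq n(n+1)/2$ and Friesen \cite{friesen} for $q\geq 2n$; see Malagoli \cite{malagoli} for a survey. When $f$ varies too, the partial quotients are independent and the statistics can be computed exactly, as in work of Friesen and Hensley \cite{FH}. A coprime pair $(f,g)$ has type $(1,\dots,1)$ with probability $(1-q^{-1})^{n-1}$, so that the quantitative form of Zaremba's conjecture is the prediction
\begin{equation}\label{eq:prediction}
N(f)\approx \varphi(f)(1-q^{-1})^{n-1}
\end{equation}
for each individual $f$, where $\varphi$ is Euler's function. The estimates for an arbitrary fixed $f$ that we know of, such as that of Gim\'enez, Matera, P\'erez and Privitelli \cite{GMPP}, give $N(f)=q^n+O(n^2q^{n-1})$. They confirm only the leading term of \eqref{eq:prediction}, which does not depend on $f$.

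In this paper we establish the geometric statement behind \eqref{eq:prediction}. Let $V\simeq\A^n$ be the space of polynomials $g$ of degree $<n$, and let $T\subset V$ be the open set on which $g$ is coprime to $f$. Write $g/f=\sum_{i\geq1}\alpha_it^{-i}$ and introduce the Hankel determinants
$$
H_j=\det(\alpha_{a+b-1})_{1\leq a,b\leq j}.
$$
It is classical that $H_j(g)\neq0$ if and only if $j$ is one of the sums $\deg a_1+\dots+\deg a_i$. For $I\subset\{1,\dots,n-1\}$ we put
$$
Z_I=\{g\in T: H_i(g)\neq 0\text{ for all }i\in I\}.
$$
When $I=\{1,\dots,n-1\}$ this is the variety whose points are counted by $N(f)$. Our main result says that, as far as cohomology of low degree can tell, the $H_i$ are independent of one another and of the position of $g$ in $T$.

\begin{theorem}\label{t:main}
There is an absolute constant $\delta>0$ with the following property. Let $k$ be algebraically closed of characteristic $\neq 2$, and let $\ell$ be a prime invertible in $k$. Let $f\in k[t]$ be any monic polynomial of degree $n$ and let $I\subset\{1,\dots,n-1\}$. Then the morphism
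$$
Z_I\to T\times\Gm^I,\qquad g\mapsto \big(g,(H_i(g))_{i\in I}\big),
$$
induces an isomorphism on $H^r(\,\cdot\,,\Ql)$ for all $r<\delta n$.
\end{theorem}

\begin{remark}
If $f$ has $\omega(f)$ distinct roots, then $T\simeq \Gm^{\omega(f)}\times\A^{n-\omega(f)}$. Thus the cohomology of $Z_I$ agrees in this range with an exterior algebra on $\omega(f)+|I|$ generators. Since $Z_I$ is affine of dimension $n$, a linear range is the best possible. We have not tried to optimise $\delta$.
\end{remark}

The proof rests on the principle that a comparison of sheaves which fails only in large codimension forces a long range of cohomological vanishing. This principle appears in Katz's appendix to Hooley \cite{hooley}, and it has been put to use in the arithmetic of $\F_q[t]$ by Sawin \cite{sawin}. In our setting the divisors $H_i=0$ are already tangent to each other in codimension two, so that they cannot simply be compared with divisors in general position. Instead, we show that their singularities are almost everywhere the same as when $f$ is allowed to vary. This is Proposition~\ref{p:trans}, and it is the heart of the paper.

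Section~\ref{s:cf} contains the facts that we need about continued fractions. In Section~\ref{s:coh} we deduce Theorem~\ref{t:main} from Proposition~\ref{p:trans}. A failure of that proposition gives a linear relation, modulo $f$, between quadratic expressions in the convergents of $g/f$. After some preparation in Section~\ref{s:generic}, we show in Section~\ref{s:relations} that differentiating one such relation creates many others, and that there is no room for so many. The proposition is proved in Section~\ref{s:trans}. The following applications are proved in Section~\ref{s:app}.

\subsection*{The Grothendieck ring of varieties}

Let $\mathcal S$ be any set of types, for instance those whose entries are at most a given bound. Let $Z(\mathcal S)\subset T$ be the constructible set of $g$ whose type belongs to $\mathcal S$, and put
$$
\varpi_{\mathcal S}(x)=\sum_{(d_1,\dots,d_r)\in \mathcal S}\frac{(x-1)^{r-1}}{x^{n-1}}.
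$$
Let $\LL$ be the class of $\A^1$. Following Bilu \cite{bilu}, we measure an element of $K_0(\mathrm{Var}_\C)[\LL^{-1}]$ by its \emph{weight}, which is the largest weight occurring in its image in the Grothendieck ring of mixed Hodge structures. Thus $[T]$ has weight $2n$. We obtain the motivic form of Zaremba's conjecture.

\begin{theorem}\label{t:motivic}
Let $f\in\C[t]$ be monic of degree $n$. For every set $\mathcal S$ of types we have
$$
[Z(\mathcal S)]=[T]\,\varpi_{\mathcal S}(\LL)+R,
$$
where $R$ has weight at most $(2-\delta)n$.
\end{theorem}

In particular, this determines all terms of total degree greater than $(2-\delta)n$ in the Hodge--Deligne polynomial of $Z(\mathcal S)$.

\subsection*{Counting over finite fields}

Theorem~\ref{t:main} also gives \eqref{eq:prediction} with a power saving, in the limit of large $q$.

\begin{theorem}\label{t:count}
Let $q$ be odd and let $f\in\F_q[t]$ be monic of degree $n$. For every set $\mathcal S$ of types we have
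$$
\#Z(\mathcal S)(\F_q)=\varphi(f)\,\varpi_{\mathcal S}(q)+O\big(n^{3n}q^{(1-\delta/2)n}\big),
$$
with an absolute implied constant. In particular, if $q\geq n^{12/\delta}$ then
$$
N(f)=\varphi(f)(1-q^{-1})^{n-1}+O\big(q^{(1-\delta/4)n}\big).
$$
\end{theorem}

We stress that we do not prove that $N(f)>0$ when $q$ is fixed and $n\to\infty$. The obstacle is the factor $n^{3n}$, which is our bound for the Betti numbers outside the stable range. What is new in Theorem~\ref{t:count} is the precision of the formula, and not the range in which $N(f)$ is positive.

\subsection*{Isospectral tridiagonal matrices}

Let $J(f)$ be the variety of $n\times n$ tridiagonal matrices with characteristic polynomial $f$, whose superdiagonal entries are $1$ and whose subdiagonal entries are non-zero. These are the level sets of the open Toda lattice. The topology of their real forms has been studied by Tomei \cite{tomei} and by Casian and Kodama \cite{CK}, among others. Over an algebraically closed field we have the following result.

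\begin{cor}\label{c:toda}
Let $k$ and $f$ be as in Theorem~\ref{t:main}, with $n\geq 2$. Then
$$
\dim H^r(J(f),\Ql)=\binom{n+\omega(f)-2}{r}\qquad\text{for all }r<\delta n.
$$
\end{cor}

\section{Continued fractions of Laurent series}\label{s:cf}

The material in this section is classical. We express it through the matrix factorisation that Fokas, Its and Kitaev \cite{FIK} attached to orthogonal polynomials.

\begin{notation}
Let $K$ be a field of characteristic $\neq2$. For $x\in K((t^{-1}))$, we write $\deg x$ for the largest exponent occurring in $x$, and $\res x$ for the coefficient of $t^{-1}$. We write $x=x_++x_-$, where $x_+\in K[t]$ and $\deg x_-<0$. The same notation is used for vectors and matrices, whose degree is the largest degree of an entry. If $\alpha=\sum_{i\geq1}\alpha_it^{-i}$, we call the $\alpha_i$ the \emph{digits} of $\alpha$. An index $j\geq 0$ is \emph{normal} for $\alpha$ if $H_j(\alpha)\neq0$, where $H_0=1$. We put
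$$
\nu(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\quad
\Lambda=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},
$$
and we let $\cG$ be the group of $G\in\SL_2(K[[t^{-1}]])$ with $\deg(G-1)<0$.
\end{notation}

\subsection{Convergents}

For $j\geq1$, let $\cY_j$ be the variety of polynomial matrices $Y$ of determinant $1$, such that $Y_{11}$ is monic of degree $j$ and the other entries have degree $<j$. Let $\cY_0=\{1\}$. Taking the first column identifies $\cY_j$ with the open subset of $\A^{2j}$ formed by the coprime pairs $(Y_{11},Y_{21})$. The map $Y\mapsto Y^*=\sigma Y^{-1}\sigma$ is an involution of $\cY_j$.

\begin{lemma}\label{l:cf}
An index $j$ is normal for $\alpha$ if and only if there exist $Y_j\in\SL_2(K[t])$ and $G_j\in\cG$ such that
\begin{equation}\label{eq:fact}
Y_j\,\nu(\alpha)=G_j\Lambda^j.
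\end{equation}
In this case $Y_j=Y_j(\alpha)$ is unique and lies in $\cY_j$. Moreover, if $\tau=(G_j)_{12}/(G_j)_{22}$, then the following hold.
\begin{enumerate}
\item For $N\geq2j$, the map $(\alpha_1,\dots,\alpha_N)\mapsto(Y_j,\tau_1,\dots,\tau_{N-2j})$ is an isomorphism from $\{H_j\neq0\}\subset\A^N$ to $\cY_j\times\A^{N-2j}$. It is compatible with forgetting the last digit.
\item An index $j'=j+e\geq j$ is normal for $\alpha$ if and only if $e$ is normal for $\tau$. In this case the matrix $Y_{j,j'}=Y_{j'}Y_j^{-1}$ equals $Y_e(\tau)$.
\item In the situation of (2) we also have $Y_{j,j'}^*=Y_e(\beta)$, where $\beta=(G_{j'})_{21}/(G_{j'})_{11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear for $j=0$. For $j\geq1$, equation \eqref{eq:fact} says that the first column $u=(u_1,u_2)$ of $Y_j$ has $u_1$ monic of degree $j$ and $\deg u_2<j$, that the second column is $-(u\alpha)_+$, and that
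$$
\deg (u_1\alpha)_-<-j,\qquad \deg\big((u_2\alpha)_--t^{-j}\big)<-j.
$$
These are two linear systems with determinant $H_j$. If $H_j\neq0$ they have unique solutions, and then $\det Y_j$ is a polynomial with $\deg(\det Y_j-1)<0$, so that $\det Y_j=1$. Conversely, assume \eqref{eq:fact}, and let $a,b$ be polynomials with $\deg a<j$ and $\deg(a\alpha+b)<-j$. The polynomial vector $(a,b)Y_j^{-1}=(a,a\alpha+b)\Lambda^{-j}G_j^{-1}$ has negative degree. Hence $a=0$, and so $H_j\neq0$.

The inverse of $\alpha\mapsto(Y_j,\tau)$ sends $(Y,\tau)$ to
$$
\alpha=-\frac{Y_{12}}{Y_{11}}+\frac{\tau}{Y_{11}(Y_{11}-Y_{21}\tau)},
$$
which gives (1). Next, write $G_j=\nu(\tau)G'$ with $G'\in\cG$ lower triangular, and note that $\Lambda^eG'\Lambda^{-e}\in\cG$. For $Y\in\SL_2(K[t])$, it follows that $YG_j\in\cG\Lambda^e$ if and only if $Y\nu(\tau)\in\cG\Lambda^e$. This proves (2). Finally, $Y_{j,j'}G_j=G_{j'}\Lambda^e$ can be rewritten as $Y_{j,j'}^*\,\sigma G_{j'}\sigma=\sigma G_j\sigma\Lambda^e$, and the same argument proves (3).
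\end{proof}

We call $\tau$ the \emph{tail} of $\alpha$ at $j$. Given $0=j_0<\dots<j_r\leq N/2$, repeated use of the lemma gives an isomorphism
\begin{equation}\label{eq:product}
\{\alpha\in\A^N:H_{j_1}\cdots H_{j_r}\neq0\}\simeq\prod_{i=1}^r\cY_{j_i-j_{i-1}}\times\A^{N-2j_r},
\end{equation}
whose components are the matrices $Y_{j_{i-1},j_i}$ and the tail at $j_r$. The set $\{H_j=0\}$ is pulled back from the $i$-th factor if $j_{i-1}<j<j_i$, and from the last factor if $j>j_r$.

When $K$ is an extension of $k$, we write $\td(x)$ for the transcendence degree over $k$ of the field generated by the coefficients of $x$.

\begin{lemma}\label{l:nonnormal}
If $e$ of the indices $i\leq(N+1)/2$ are not normal, then $\td(\alpha_1,\dots,\alpha_N)\leq N-e$.
\end{lemma}

\begin{proof}
Let $i$ be such an index, let $j$ be the last normal index before it, and let $\tau$ be the tail at $j$. The position of the first non-zero digit of $\tau$ is normal for $\tau$. Thus $\tau_{i-j}=0$, and so $\alpha_{i+j}$ is a rational function of the earlier digits. The positions $i+j$ that arise are distinct and at most $N$.
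\end{proof}

\subsection{Derivatives}

Let $u_j$ be the first column of $Y_j$ and let $N_j=Y_jEY_j^{-1}$. For a traceless matrix $\psi$ and vectors $x,y$, we put
$$
\psi\ev{x,y}=\det(x,\psi y),\qquad \psi\ev{x}=\psi\ev{x,x}.
$$
This identifies traceless matrices with symmetric bilinear forms, and we have $\tr(\psi N_j)=\psi\ev{u_j}$.

Let $\partial$ be a derivation of $K$, acting on coefficients, or a first order deformation of $\alpha$. Differentiating \eqref{eq:fact} gives $(\partial Y_j)Y_j^{-1}+(\partial\alpha)N_j=(\partial G_j)G_j^{-1}$. The first term is a polynomial and the right hand side has negative degree. Hence
\begin{equation}\label{eq:var}
\partial Y_j=-\big((\partial\alpha)N_j\big)_+Y_j,\qquad \partial G_j=\big((\partial\alpha)N_j\big)_-G_j.
\end{equation}

\begin{lemma}\label{l:covector}
Let $j<j+e$ be normal for $\alpha$. The pullback of a cotangent vector of $\cY_e$ under $\alpha\mapsto Y_{j,j+e}$ has the form $\partial\alpha\mapsto\res(\phi\ev{u_j}\,\partial\alpha)$, for some $\phi\in\fsl(K[t])$ of degree $<2e$.
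\end{lemma}

\begin{proof}
By Lemma~\ref{l:cf}, the matrix $Y_{j,j+e}$ is a function of $G_j$ modulo $t^{-2e-1}$. By \eqref{eq:var}, the pullback is therefore a linear form in the first $2e$ coefficients of $((\partial\alpha)N_j)_-$. The trace pairing on $\fsl$ is perfect, so this linear form is $\res\tr(\phi N_j\,\partial\alpha)$ with $\deg\phi<2e$.
\end{proof}

\subsection{Rational functions}

Now let $\alpha=g/f$, where $\deg g<n$. The first $n$ digits of $\alpha$ are linear coordinates on $V$, and the largest normal index is $n-\deg\gcd(f,g)$. For a normal index $j$, put $v_j=Y_j\binom gf$. By \eqref{eq:fact}, the matrix with columns $u_j,v_j$ satisfies
\begin{equation}\label{eq:uv}
v_j\equiv gu_j\bmod f,\qquad \deg\left((u_j,v_j)\begin{pmatrix}t^{-j}&0\\0&t^{j-n}\end{pmatrix}-1\right)<0.
\end{equation}
Conversely, polynomial vectors satisfying \eqref{eq:uv} have determinant $f$, and the matrix with columns $u_j$ and $(v_j-gu_j)/f$ satisfies \eqref{eq:fact}. Thus \eqref{eq:uv} characterises both the normal indices and the vectors $u_j,v_j$. The tail at $j$ is the ratio of the two entries of $v_j$.

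\begin{lemma}\label{l:sym}
Let $g$ be coprime to $f$, with inverse $h$ modulo $f$. Then $j\in[0,n]$ is normal for $g/f$ if and only if $n-j$ is normal for $h/f$. For normal $j\leq j'$ we have
$$
u_{n-j}(h)=\sigma v_j(g),\qquad v_{n-j}(h)=\sigma u_j(g),\qquad Y_{n-j',n-j}(h)=Y_{j,j'}(g)^*.
$$
Moreover $H_j(g)=\pm\Nm(g)H_{n-j}(h)$, where $\Nm$ is the norm on $K[t]/(f)$.
\end{lemma}

\begin{proof}
Everything but the last assertion follows from \eqref{eq:uv}. The linear forms $x\mapsto\res(t^ix/f)$, for $0\leq i<j$, vanish on $1,\dots,t^{n-j-1}$ and have determinant $\pm1$ on $t^{n-j},\dots,t^{n-1}$. Hence $\pm H_j(g)$ is the determinant of the elements $g,\dots,t^{j-1}g,1,\dots,t^{n-j-1}$ of $K[t]/(f)$. It remains to multiply these elements by $h$.
\end{proof}

\begin{lemma}\label{l:flow}
Let $s$ be normal for $g/f$. Suppose that $\deg c<2s-n$ and that $1+cg$ is coprime to $f$, and put $g_c=g(1+cg)^{-1}\bmod f$. Then $s$ is normal for $g_c/f$, and the tails of $g/f$ and $g_c/f$ at $s$ coincide.
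\end{lemma}

\begin{proof}
The vectors $u_s+cv_s$ and $v_s$ satisfy \eqref{eq:uv} for $g_c$.
\end{proof}

\section{The cohomological argument}\label{s:coh}

From now until Section~\ref{s:app}, the field $k$ is algebraically closed of characteristic $\neq2$. By a complex we mean a bounded constructible complex of $\Ql$-sheaves.

\subsection{Depth}

Let $X$ be smooth of pure dimension $N$. We say that a complex on $X$ has \emph{depth} $\geq a$ if it lies in ${}^pD^{\geq N+a}$, for the middle perversity. For an open immersion $j:U\to X$ we put $R_U=Rj_*j^*$, and for a closed immersion $i:Y\to X$ we put $\Gamma_Y=i_*i^!$. We need three standard facts.

\begin{enumerate}
\item[(D1)] The sheaf $\Ql$ has depth $\geq0$. The functors $R_U$ and $\Gamma_Y$, and pullback along any morphism of smooth varieties, preserve depth $\geq a$. The tensor product of complexes of depth $\geq a$ and $\geq b$ has depth $\geq a+b$.
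\item[(D2)] If $\cF$ has depth $\geq a$, then $\Gamma_Y\cF$ is concentrated in degrees $\geq a+\codim Y$.
\item[(D3)] If $X$ is a vector space and $\cF$ is equivariant for scaling, then $R\Gamma(X,\cF)\to\cF_0$ is an isomorphism.
\end{enumerate}

Indeed, $Rj_*$ and $i^!$ are left $t$-exact, external products and shifted smooth pullbacks are $t$-exact, and restriction to a Cartier divisor has perverse amplitude $[-1,0]$; see \cite[Sections 4.1 and 4.2]{BBD}. This gives (D1), and (D2) follows since ${}^pD^{\geq c}(Y)\subset D^{\geq c-\dim Y}(Y)$. For (D3), see \cite[Lemme 6.1]{verdier}.

\begin{lemma}\label{l:kunneth}
Let $\pi:X\to W$ be a morphism of smooth varieties. Let $a$ be a smooth morphism to $X$ from a neighbourhood of $\{0\}\times X$ in $\A^e\times X$, which restricts to the identity on $\{0\}\times X$. Let $\cM$ be a complex on $X$ such that $a^*\cM\simeq\mathrm{pr}_2^*\cM$. Let $x\in X$, and suppose that $c\mapsto\pi(a(c,x))$ has surjective differential at $0$. Then, for any open $U\subset W$ and any complex $\cF$ on $W$, the natural map
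$$
\pi^*R_U\cF\otimes\cM\to R_{\pi^{-1}(U)}(\pi^*\cF\otimes\cM)
$$
is an isomorphism near $x$.
\end{lemma}

\begin{proof}
The morphism $(\pi\circ a,\mathrm{pr}_2)$ to $W\times X$ is smooth near $(0,x)$. By smooth base change, the pullback of our map by $a$ is identified there with the pullback of $R_U\cF\boxtimes\cM\to R_{U\times X}(\cF\boxtimes\cM)$. The latter is an isomorphism by the K\"unneth formula \cite[4.2.7]{BBD}.
\end{proof}

\subsection{The universal case}

Let $\iota:V\to\A^{2n}$ be the linear map that records the first $2n$ digits of $g/f$. We write $\Theta_i=\{H_i=0\}$ and $U_i=\{H_i\neq0\}$, both in $\A^{2n}$ and in $V$, and we abbreviate $R_i=R_{U_i}$ and $\Gamma_i=\Gamma_{\Theta_i}$. For $J\subset\{1,\dots,n-1\}$, let $U_J\subset\A^{2n}$ be the intersection of the $U_i$ with $i\in J$.

Over $\C$, the following result is contained in the work of Segal \cite{segal} and of Cohen, Cohen, Mann and Milgram \cite{CCMM} on spaces of rational functions. We include a proof that works in any characteristic.

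\begin{lemma}\label{l:univ}
The map $(H_i)_{i\in J}:U_J\to\Gm^J$ induces an isomorphism on cohomology.
\end{lemma}

\begin{proof}
Let $e\geq1$. View $\A^{2e}$ as the space of pairs $(a,b)$, with $a$ monic of degree $e$ and $\deg b<e$. Multiplication by $(t-x_1)\cdots(t-x_r)$ defines a finite map $\mu_r:\A^r\times\A^{2(e-r)}\to\A^{2e}$. The stalk of $\cF=\mu_{1*}\Ql$ at $(a,b)$ is the space of functions on the set of common roots. Hence the Koszul complex $\Ql\to\cF\to\bigwedge^2\cF\to\cdots$ resolves the extension by zero of $\Ql$ from $\cY_e$. On comparing stalks, one sees that $\bigwedge^r\cF$ is the part of $\mu_{r*}\Ql$ on which the symmetric group acts by the sign character. It therefore has no compactly supported cohomology for $r\geq2$. Thus $\dim H^*(\cY_e)\leq2$, and $H^*(\cY_e)$ is spanned by $1$ and the Kummer class of the resultant.

By \eqref{eq:product}, $H^*(U_J)$ is an exterior algebra on $|J|$ classes of degree one. The polynomial $H_i$ involves $\alpha_{2i-1}$, while $H_1,\dots,H_{i-1}$ do not. Hence the divisors of the $H_i$ are linearly independent, and so are their Kummer classes.
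\end{proof}

Put $\cK_J=R_{U_J}\Ql$ on $\A^{2n}$ and $\cL_J=R_{Z_J}\Ql$ on $V$. Note that $Z_\varnothing=T$. Let $\cC_J$ be a cone of the natural map
\begin{equation}\label{eq:gamma}
\iota^*\cK_J\otimes\cL_\varnothing\to\cL_J.
\end{equation}
It has depth $\geq-1$, by (D1). By (D3) and Lemma~\ref{l:univ}, the map induced by \eqref{eq:gamma} on cohomology over $V$, or equivalently on stalks at $0$, is the map $H^*(T\times\Gm^J)\to H^*(Z_J)$ of Theorem~\ref{t:main}. Our task is therefore to show that $H^r(V,\cC_I)$ vanishes for small $r$.

\subsection{The two main steps}

We first deal with indices close to $n$. This is where the factor $T$ enters.

\begin{prop}\label{p:end}
Let $2e\leq n$ and suppose that $J\subset[n-e,n-1]$. Then the stalk of $\cC_J$ at $0$ is concentrated in degrees $\geq n-2e-1$.
\end{prop}

\begin{proof}
Let $J'=\{n-i:i\in J\}\subset[1,e]$. We apply Lemma~\ref{l:kunneth} with $\pi:V\to\A^{2e}$ given by the first $2e$ digits, with $a(c,g)=(1+c)g\bmod f$ for $1+c$ coprime to $f$, and with $\cM=\cL_\varnothing$. Let $d=\gcd(f,g)$. As $c$ varies, $(cg/f)_-$ runs over all proper fractions with denominator $f/d$, and the first $n-\deg d$ digits of these are arbitrary. Hence $\cC_{J'}$ is supported where $\deg d>n-2e$, which is a set of codimension $>n-2e$. By (D2), $\cC_{J'}$ is concentrated in degrees $\geq n-2e$.

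Thus $Z_{J'}\to T\times\Gm^{J'}$ is an isomorphism on $H^r$ for $r<n-2e$. By Lemma~\ref{l:sym}, inversion modulo $f$ identifies this morphism with $Z_J\to T\times\Gm^J$, up to an automorphism of the target.
\end{proof}

Next, let $g\in V$ and let $s>n/2$ be normal for $g/f$. List the normal indices up to $s$ as $0=j_0<\dots<j_r=s$, and call $[j_{i-1},j_i]$ a \emph{long block} if $j_i-j_{i-1}\geq2$. Let
$$
\pi_{g,s}:\{H_{j_1}\cdots H_{j_r}\neq0\}\to W=\prod_{\text{long blocks}}\cY_{j_i-j_{i-1}}
$$
be the corresponding projection in \eqref{eq:product}. It is smooth, and every $\Theta_i$ with $i<s$ is pulled back from $W$. We say that $g$ is \emph{transverse at $s$} if $c\mapsto\pi_{g,s}(g_c/f)$ has surjective differential at $c=0$, in the notation of Lemma~\ref{l:flow}. This means that the differential of $\pi_{g,s}$ is surjective on the space
\begin{equation}\label{eq:leaf}
\{(cg^2/f)_-:\deg c<2s-n\}.
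\end{equation}

\begin{prop}\label{p:trans}
There is an absolute constant $\varepsilon\in(0,\frac1{10})$ with the following property. Suppose that $m=\lfloor\varepsilon n\rfloor\geq1$ and let $n-2m\leq s\leq n$. Then the set of $g\in U_s$ that are not transverse at $s$ is constructible, of codimension $>m$ in $V$.
\end{prop}

The proof occupies Sections~\ref{s:generic}--\ref{s:trans}. In the rest of this section we assume it and deduce Theorem~\ref{t:main}.

\subsection{Deduction of the main theorem}

We take $\delta=\varepsilon/63$. If $m<63$ then only $H^0$ is at stake. In that case it suffices to note that $Z_I$ is a non-empty open subset of $V$, since $H_i(t^{n-i})=\pm1$. Assume therefore that $m\geq63$, and put
$$
s_0=n-2m,\qquad s_1=n-m,\qquad \Sigma_s=\Theta_{s_0}\cap\dots\cap\Theta_{s-1},
$$
where $\Sigma_{s_0}$ is the whole space. By Lemma~\ref{l:nonnormal}, $\Sigma_s$ has codimension $\geq s-s_0$ in $\A^{2n}$.

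At the generic point of a subvariety of codimension $\kappa$ in $V$, at most $3\kappa$ indices in $[0,n]$ fail to be normal. Indeed, $\deg\gcd(f,g)\leq\kappa$, and we may apply Lemma~\ref{l:nonnormal} to the reduced form of $g/f$ and to its inverse in the sense of Lemma~\ref{l:sym}. Hence $\Sigma_{s_1+1}$ has codimension $\geq m/3$ in $V$. Together with Proposition~\ref{p:trans}, this provides an open set $V^\circ\subset V$, with complement of codimension $\geq m/3$, such that $V^\circ$ misses $\Sigma_{s_1+1}$ and every point of $V_s=V^\circ\cap U_s$ is transverse at $s$, for $s_0\leq s\leq s_1$.

Write $I_s=I\cap(s,n)$ and $\cC_s=\cC_{I_s}$. Let $\mathfrak F_s$ be the smallest class of complexes on $\A^{2n}$ that contains $\Ql$ and is stable under $\otimes$ and under $R_i$ and $\Gamma_i$ for $i<s$. Its members have depth $\geq0$ and are equivariant for scaling. It contains $\cK_J$ for every $J\subset[1,s)$.

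\begin{lemma}\label{l:split}
Let $s_0\leq s\leq s_1$. For $\cF\in\mathfrak F_s$, $i<s$ and $J\subset[1,s]$, there are isomorphisms on $V_s$
$$
\Gamma_i(\iota^*\cF\otimes\cC_s)\simeq\iota^*\Gamma_i\cF\otimes\cC_s,\qquad
\cC_{J\cup I_s}\simeq\iota^*\cK_{J\setminus\{s\}}\otimes\cC_s.
$$
\end{lemma}

\begin{proof}
Let $g\in V_s$. By smooth base change, the restriction of $\cF$ to the domain of $\pi_{g,s}$ is pulled back from $W$. The map $a(c,g)=g_c$ preserves $T$, and it preserves the tail at $s$ by Lemma~\ref{l:flow}. On $U_s$, the complex $\cK_{I_s}$ and the sets $\Theta_j$ with $j>s$ are pulled back along the tail. Hence Lemma~\ref{l:kunneth} applies to $\cM=\iota^*\cK_{I_s}\otimes\cL_\varnothing$ and to $\cM=\cL_{I_s}$. It shows that
$$
\iota^*R_i\cF\otimes\cM\to R_i(\iota^*\cF\otimes\cM)
$$
is an isomorphism on $V_s$ for these two complexes, and therefore also for $\cM=\cC_s$. The first assertion now follows from the triangle $\Gamma_i\to\mathrm{id}\to R_i$.

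For the second, we may assume that $s\notin J$. Applying the displayed isomorphism once for each $i\in J$ gives $\iota^*\cK_J\otimes\cL_{I_s}\simeq\cL_{J\cup I_s}$ on $V_s$. We also have $\cK_J\otimes\cK_{I_s}\simeq\cK_{J\cup I_s}$ on $U_s$, by \eqref{eq:product} and the K\"unneth formula. These identifications are compatible with \eqref{eq:gamma}, since a map to $\cL_{J\cup I_s}$ is determined by its restriction to $Z_{J\cup I_s}$.
\end{proof}

Lemma~\ref{l:split} separates the indices below $s$ from those above $s$, but only away from $\Theta_s$. On $\Theta_s$ we move the cut to the next normal index. Each move costs one cohomological degree and gains at least two in codimension.

\begin{lemma}\label{l:induction}
Let $s_0\leq s\leq s_1$ and let $\cF\in\mathfrak F_s$ be supported on $\Sigma_s$. Then
$$
H^r(V_s,\iota^*\cF\otimes\cC_s)=0\qquad\text{for }r<\frac m7+\frac{s-s_0}2.
$$
\end{lemma}

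\begin{proof}
We use descending induction on $s$. By (D2), $\iota^*\cF\otimes\cC_s$ is concentrated in degrees $\geq s-s_0-1$. We may thus assume that $r\geq s-s_0-1$, which forces $r<2m/7+1\leq m/3-2$.

The complex $\cM=\iota^*R_s\cF\otimes\cC_s$ has depth $\geq-1$ and restricts to $\iota^*\cF\otimes\cC_s$ on $V_s$. By (D3), $R\Gamma(V,\cM)$ is the tensor product of the stalks of $R_s\cF$ and $\cC_s$ at $0$. Hence $H^r(V,\cM)=0$, by Proposition~\ref{p:end} with $e=2m$. It follows from (D2) that $H^r(V^\circ,\cM)=0$. It now suffices to prove that $H^{r+1}(V^\circ,\Gamma_s\cM)=0$.

The support of $\Gamma_s\cM$ in $V^\circ$ is covered by the strata $V_{s'}\cap\Theta_s\cap\dots\cap\Theta_{s'-1}$, for $s<s'\leq s_1$. By Lemma~\ref{l:split}, the cohomology in degree $r+1$ with supports in such a stratum is
$$
H^{r+1}(V_{s'},\iota^*\cF'\otimes\cC_{s'}),\qquad\text{where }\cF'=\Gamma_s\cdots\Gamma_{s'-1}\big(R_s\cF\otimes\cK_{I\cap(s,s')}\big).
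$$
Here $\cF'$ belongs to $\mathfrak F_{s'}$ and is supported on $\Sigma_{s'}$. If $s'=s+1$ then $\cF'=\Gamma_sR_s\cF=0$. If $s'\geq s+2$ then $r+1<m/7+(s'-s_0)/2$, and the group vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Stratify $V^\circ$ by the sets $V_s\cap\Sigma_s$, for $s_0\leq s\leq s_1$. By Lemma~\ref{l:split}, the cohomology of $\cC_I$ with supports in $V_s\cap\Sigma_s$ is $H^*(V_s,\iota^*\cF\otimes\cC_s)$, where $\cF=\Gamma_{s_0}\cdots\Gamma_{s-1}\cK_{I\cap[1,s)}$. Thus $H^r(V^\circ,\cC_I)=0$ for $r<m/7$, by Lemma~\ref{l:induction}. By (D2), the same holds for $H^r(V,\cC_I)$. Since $m/7\geq\delta n$, the theorem follows.
\end{proof}

\section{Generic numerators}\label{s:generic}

In this section and the next, $g$ is the generic point of a subvariety of $T$ of codimension at most $\kappa$, for an integer $\kappa\geq1$. In other words, $g\in K[t]$ is coprime to $f\in k[t]$, its coefficients generate $K$ over $k$, and
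$$
\td(g)\geq n-\kappa.
$$
The inverse $h$ of $g$ modulo $f$ satisfies the same hypotheses. We put $\alpha=g/f$. All implied constants are absolute.

We clearly have
\begin{equation}\label{eq:free}
\td(\alpha_1,\dots,\alpha_N)\geq N-\kappa\qquad(N\leq n).
\end{equation}
By Lemmas~\ref{l:nonnormal} and~\ref{l:sym}, at most $2\kappa$ indices in $[0,n]$ are not normal. In particular, every closed subinterval of $[0,n]$ of length $3\kappa$ contains a normal index.

\subsection{Small values of quadratic forms}

\begin{lemma}\label{l:root}
Let $L\subset K$ be a subfield and let $Q\in L[t][X]$ have degree $1$ or $2$ in $X$. Suppose that $x\in K((t^{-1}))$ satisfies $\deg Q(x)\leq a$, where $a\leq0$ if $Q$ is linear. Then the coefficient of $t^i$ in $x$ is algebraic over $L$ for all $i>a/2$.
\end{lemma}

\begin{proof}
Since the characteristic is not $2$, the roots of $Q$ lie in $\overline L((t^{-1/2}))$. The leading coefficient of $Q$ has non-negative degree in $t$, and so some root $y$ satisfies $\deg(x-y)\leq a/2$.
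\end{proof}

\begin{lemma}\label{l:one}
Let $w\geq1$, and let $x\in K[t]^2$ satisfy $\deg x\leq n/2+w$ and $\td(x)\geq n-w$. Let $\chi\in\fsl(K[t])$ have degree $\leq w$. If $\deg(\chi\ev{x}/f)_-\leq-b$, where $28w<b\leq n$, then $\chi=0$.
\end{lemma}

\begin{proof}
Suppose that $\chi\neq0$. After a linear change of variables over $k$, we may assume that $x_1^2$ occurs in $\chi\ev{x}$. We have $\deg(\chi\ev{x}-fP)\leq n-b$ for a polynomial $P$ of degree $\leq3w$. Apply Lemma~\ref{l:root} to $x_1$, with $L$ generated over $k$ by the coefficients of $\chi$, $P$ and $x_2$. This gives
$$
n-w\leq\td(x)\leq3(w+1)+(3w+1)+\left(\frac n2+w+1\right)+\left(\frac{n-b}2+1\right),
$$
whence $b\leq28w$.
\end{proof}

\subsection{Gaps}

For a normal index $j\leq n/2$, put $\Delta(j)=2j-\td(Y_j)$. The coefficients of $Y_j$ generate the same field as $\alpha_1,\dots,\alpha_{2j}$. Hence $\Delta$ is non-decreasing, with values in $[0,\kappa]$. We call an interval $[j,j']\subset[0,n/2]$ with normal endpoints \emph{special} if
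$$
\Delta(j')-\Delta(j)\geq(j'-j)/2.
$$
Any family of non-overlapping special intervals has total length at most $2\kappa$.

Let $S$ be a set of normal indices and let $\psi=(\psi_j)\in\fsl(K[t])^S$. For $P\subset S$, we put
$$
\overline\psi_P=\sum_{j\in P}Y_j^{-1}\psi_jY_j,\qquad
A_P(\psi)=\sum_{j\in P}\psi_j\ev{u_j},\qquad
A'_P(\psi)=\sum_{j\in P}\psi_j\ev{v_j}.
$$
The last two are the values of the quadratic form $\overline\psi_P$ at $\binom10$ and at $\binom gf$. In particular, both vanish if $\overline\psi_P=0$, and we always have $A'_P(\psi)\equiv g^2A_P(\psi)\bmod f$. The next result shows that cancellation in $A_S(\psi)$ cannot take place across a long gap in $S$.

\begin{lemma}\label{l:gap}
Suppose that $\deg\psi\leq D$, where $D\geq0$. Let $[j,j']\subset[0,n/2]$ be a non-special interval with normal endpoints, of length at least $8(D+1)$, whose interior does not meet $S$. If $\deg A_S(\psi)\leq2j+D$, then $\overline\psi_P=0$ for $P=S\cap[j',n]$.
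\end{lemma}

\begin{proof}
By \eqref{eq:fact}, we have
$$
\nu(\alpha)^{-1}\,\overline\psi_P\,\nu(\alpha)=\sum_{i\in P}\Lambda^{-i}G_i^{-1}\psi_iG_i\Lambda^i.
$$
The diagonal entries of this matrix have degree $\leq D$, and the upper right entry has degree $\leq D-2j'$. The lower left entry is $A_P(\psi)=A_S(\psi)-A_{S\setminus P}(\psi)$, which has degree $\leq2j+D$.

Put $\chi=Y_{j'}\overline\psi_PY_{j'}^{-1}\in\fsl(K[t])$ and $e=j'-j$. On conjugating by $\Lambda^{j'}$, we find that $G_{j'}^{-1}\chi G_{j'}$ has degree $\leq D$, and that its lower left entry has degree $\leq D-2e$. With $\beta$ as in Lemma~\ref{l:cf}(3), this says that
$$
\deg\chi\leq D,\qquad \deg\chi\ev{(1,\beta)}\leq D-2e<0.
$$
Suppose that $\chi\neq0$. Then $\chi\ev{(1,X)}$ is not constant in $X$. By Lemma~\ref{l:root}, the digits $\beta_i$ with $i<e-D/2$ are algebraic over the field generated by the $3(D+1)$ coefficients of $\chi$. Hence
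$$
\td(Y_{j,j'})=\td(\beta_1,\dots,\beta_{2e})\leq e+4(D+1)\leq3e/2.
$$
Since $Y_{j'}=Y_{j,j'}Y_j$, this gives $\Delta(j')-\Delta(j)\geq e/2$, which is a contradiction.
\end{proof}

\subsection{Counting parameters}

Given $S$ and an integer $D\geq1$, let
$$
\Omega=\bigcup_{j\in S}[j-D,j+D]\subset\mathbf R,
$$
and write $|\cdot|$ for the length of a subset of $\mathbf R$.

\begin{lemma}\label{l:param}
Let $J\subset \mathbf R$ be an interval of length at least $D$, and put $P=S\cap J$. There is a subset $P_0\subset P$, and there are integers $D_i$ with $3\sum_{i\in P_0}D_i\leq9|\Omega\cap J|$, with the following property. For every $\psi$ of degree $<D$ we have $\overline\psi_P=\overline\chi_{P_0}$, for some $\chi\in\fsl(K[t])^{P_0}$ with $\deg\chi_i<D_i$.
\end{lemma}

\begin{proof}
Break $P$ into maximal runs in which consecutive elements differ by at most $2D$, and let $P_0$ consist of the first elements of the runs. For a run from $i$ to $i'$, take $\chi_i=\sum Y_{i,j}^{-1}\psi_jY_{i,j}$, where $j$ ranges over the run. This has degree less than $D_i=D+2(i'-i)$. The intervals $[i-D,i'+D]\subset\Omega$ are disjoint, and each meets $J$ in length at least $\max(D,i'-i)\geq D_i/3$.
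\end{proof}

\section{Linear relations modulo \texorpdfstring{$f$}{f}}\label{s:relations}

We keep the hypotheses and notation of Section~\ref{s:generic}. Our goal is the following result.

\begin{prop}\label{p:rel}
There are absolute constants $C,c_0>0$ with the following property. Assume that $\kappa\leq c_0n$. Let $S$ be a set of normal indices, and let $\phi\in\fsl(K[t])^S$ be such that
$$
\overline\phi_P\neq0\text{ for all non-empty }P\subset S,\qquad \sum_{j\in S}(1+\deg\phi_j)\leq\kappa.
$$
Suppose that
\begin{equation}\label{eq:rel}
d\,g^2A_S(\phi)\equiv B\bmod f,
\end{equation}
where $0\neq d\in k[t]$ and $B\in K[t]$ have degree $\leq\kappa$. Then $S\subset[0,C\kappa]\cup[n-C\kappa,n]$.
\end{prop}

\subsection{There are few relations}

Given an integer $b\geq1$, split $S$ into
$$
S^-=\{j\leq n/2-b\},\qquad S^0=\{|j-n/2|<b\},\qquad S^+=\{j\geq n/2+b\}.
$$
We say that $\psi\in\fsl(K[t])^S$ is \emph{$b$-trivial} if
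$$
A_{S^-}(\psi)=0,\qquad\overline\psi_{S^0}=0,\qquad A'_{S^+}(\psi)=0.
$$

\begin{lemma}\label{l:few}
There is an absolute integer constant $C_1\geq2$ with the following property. Let $w,b$ be integers with $w\geq\max(\kappa,D,|\Omega|)$ and $C_1w\leq b\leq n/4$, and let $P=\{j\in S:w<|j-n/2|<b\}$. If $\psi$ has degree $<D$ and satisfies
$$
A_S(\psi)\equiv0\bmod f,\qquad\overline\psi_P=0,
$$
then $\psi$ is $b$-trivial.
\end{lemma}

\begin{proof}
Choose a normal index $j_*\in[n/2-3\kappa,n/2]$, and write $u,v,N$ for $u_{j_*},v_{j_*},N_{j_*}$. Both $u$ and $v$ have degree $\leq n/2+3\kappa$. The vector $u$ determines the first $2j_*$ digits of $\alpha$. By Lemma~\ref{l:sym}, the vector $v$ determines the first $2(n-j_*)\geq n$ digits of $h/f$. Hence $\td(u)$ and $\td(v)$ are at least $n-7\kappa$, and Lemma~\ref{l:one} is available for both vectors.

Put $\chi=Y_{j_*}\overline\psi_{S^0}Y_{j_*}^{-1}$. Since $\overline\psi_P=0$, we have $\deg\chi\leq D+2(w+3\kappa)\leq9w$. By Lemma~\ref{l:param}, we may write $\overline\psi_{S^-}=\sum_iY_i^{-1}\chi_iY_i$, where $i$ runs over a subset of $S^-$ and the $\chi_i$ have at most $9w$ coefficients altogether. Now $f$ divides $A'_S(\psi)$, and $\deg A'_{S^+}(\psi)\leq n-2b+w$. Therefore
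\begin{equation}\label{eq:small}
\deg\left(\frac{\sum_i\chi_i\ev{v_i}+\chi\ev{v}}f\right)_-\leq w-2b.
\end{equation}

\emph{Step 1: differentiating.}
The $k$-derivations of $K$ form a $K$-vector space of dimension $\geq n-\kappa$, on which $\partial\mapsto\partial g$ is injective. Let $\mathcal T$ be the set of $\partial g$, where $\partial$ kills the coefficients of $\chi$ and of all the $\chi_i$. It has codimension $\kappa'=O(w)$ in the space of polynomials of degree $<n$.

Let $c=\partial g\in\mathcal T$ have degree $<2b$. For $i\in S^-$ we have $(cN_i/f)_+=0$, so that \eqref{eq:var} gives $\partial v_i=cu_i$. Since $Nv=fu$, it also gives $\partial v=X(c)v$, where $X(c)=(cN/f)_-$. As $\chi X(c)+X(c)\chi$ is a scalar matrix, we have $2\chi\ev{v,X(c)v}=[\chi,X(c)]\ev{v}$. Differentiating \eqref{eq:small} now yields
\begin{equation}\label{eq:diff}
\deg\left(c\,\theta+\frac{[\chi,X(c)]\ev{v}}f\right)_-\leq w-2b,\qquad\text{where }\theta=\frac2f\sum_i\chi_i\ev{u_i,v_i}.
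\end{equation}

\emph{Step 2: $\chi=0$.}
Put $e=\kappa'+1$ and
$$
Q(c)=t^eX(c)-X(t^ec)=(t^eX(c))_+.
$$
We claim that $Q$ maps the polynomials of degree $<b$ onto the $3e$-dimensional space of traceless matrices of degree $<e$. Otherwise, there is a non-zero traceless $\chi'$ of degree $<e$ such that $\res(c\,\chi'\ev{u}/f)=0$ whenever $\deg c<b$. This contradicts Lemma~\ref{l:one}, if $C_1$ is large enough.

Now suppose that $\deg c<b$ and that both $c$ and $t^ec$ lie in $\mathcal T$. We multiply \eqref{eq:diff} by $t^e$ and subtract the corresponding expression for $t^ec$. This eliminates $\theta$ and gives
$$
\deg\big([\chi,Q(c)]\ev{v}/f\big)_-\leq w+e-2b\leq-b.
$$
Thus $[\chi,Q(c)]=0$, by Lemma~\ref{l:one}. We imposed at most $2\kappa'$ linear conditions on $c$, so these matrices $Q(c)$ form a space of dimension at least $3e-2\kappa'>e$. But the centraliser of a non-zero element of $\fsl(K(t))$ is a line over $K(t)$, whose polynomial elements of degree $<e$ form a space of dimension at most $e$. Hence $\chi=0$, which means that $\overline\psi_{S^0}=0$.

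\emph{Step 3: $A_{S^-}(\psi)=0$.}
Suppose that $A=A_{S^-}(\psi)$ is non-zero, of degree $a$. Note that $a\leq n-2b+w$. Choose a non-zero $c\in\mathcal T$ of degree $\leq\kappa'$. Since $\theta-2A\alpha$ is a polynomial, \eqref{eq:diff} becomes
\begin{equation}\label{eq:recur}
\deg(cA\alpha)_-\leq-b.
\end{equation}

Take a subinterval of $[a/2,a/2+30w]\subset[0,n/2]$ with normal endpoints and of length at least $24w$, and cut it at the points of $S$. The pieces of length $<8D$ have total length at most $8|\Omega|\leq8w$, and the special pieces have total length at most $2w$. Hence some piece $[j,j']$ is non-special and has length $\geq8D$. Applying Lemma~\ref{l:gap} to $S^-$, we get $A=A_{S^-\cap[0,j]}(\psi)$.

By Lemma~\ref{l:param}, the coefficients of $cA$ therefore lie in a field generated over $k$ by $\alpha_1,\dots,\alpha_{2j}$ and $O(w)$ further elements. Both $2j$ and $\deg(cA)$ are $a+O(w)$. By \eqref{eq:recur}, each digit $\alpha_i$ with $\deg(cA)<i<a+b$ is a rational function of the earlier digits and the coefficients of $cA$. Thus
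$$
\td(\alpha_1,\dots,\alpha_{a+b-1})\leq a+O(w).
$$
This contradicts \eqref{eq:free}, if $C_1$ is large enough.

Finally, $f$ now divides $A_{S^+}(\psi)$, and hence also $A'_{S^+}(\psi)$. The latter has degree $<n$, and so it vanishes.
\end{proof}

\subsection{One relation produces many}

\begin{lemma}\label{l:many}
Let $S$ and $\phi$ be as in Proposition~\ref{p:rel}. There is a $K[t]$-submodule $M\subset\fsl(K[t])^S$, of rank $\rho$ say, with the following properties.
\begin{enumerate}
\item The classes $A_S(\psi)\bmod f$, for $\psi\in M$, span a space of dimension $\leq10\kappa$ over $K$.
\item For all $D\geq1$, the elements of $M$ of degree $<D$ form a space of dimension $\geq\rho D-10\kappa$.
\item If $P_1,\dots,P_r\subset S$ are disjoint and non-empty, then the image of $M$ under $\psi\mapsto(\overline\psi_{P_1},\dots,\overline\psi_{P_r})$ has rank $\geq r$.
\end{enumerate}
\end{lemma}

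\begin{proof}
For $c\in K[t]$, put $X_j(c)=(cN_j/f)_-$ and $X(c)=(X_j(c))_{j\in S}$. Let $d_0=\gcd(d,f)$ and $A=A_S(\phi)$. Let $\mathcal T$ be the space of polynomials $c=\partial g$, where $\partial$ is a $k$-derivation of $K$ such that
$$
\partial\phi=0,\qquad\partial B=0,\qquad d_0\mid c,\qquad\deg X_j(c)<-\deg\phi_j\quad(j\in S).
$$
Its codimension in the space of polynomials of degree $<n$ is at most $\kappa+3\kappa+(\kappa+1)+\kappa+3\kappa\leq10\kappa$. Let $F\subset\fsl(K(t))^S$ be the $K(t)$-span of $X(\mathcal T)$. We define
$$
M=\Big\{\psi\in\fsl(K[t])^S:\sum_{j}\tr(\psi_j\xi_j)=0\text{ for all }\xi\in F\Big\}.
$$

If $\psi\in M$ then $\res(cA_S(\psi)/f)=0$ for all $c\in\mathcal T$. This proves (1), since the residue pairing on $K[t]/(f)$ is perfect.

For (2), consider the vector bundle $\mathcal E$ on $\mathbf P^1_K$ whose sections lie in $\fsl(K[t])^S+K[t]\,(N_j/f)_{j\in S}$ over $\A^1$ and vanish at infinity. Its global sections are the $X(c)$, and it contains $\cO(-1)^{3\#S}$. Let $\mathcal E'\subset\mathcal E$ be the subbundle with generic fibre $F$. It is generically generated by its global sections, so that $H^1(\mathcal E')=0$. Hence
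$$
h^0(\mathcal E/\mathcal E')=h^0(\mathcal E)-h^0(\mathcal E')\leq10\kappa.
$$
The image $\mathcal Q$ of $\cO(-1)^{3\#S}$ in $\mathcal E/\mathcal E'$ is isomorphic to $\bigoplus_{i=1}^\rho\cO(a_i-1)$, with $a_i\geq0$ and $\sum a_i=h^0(\mathcal Q)\leq10\kappa$. The space in (2) is $\mathrm{Hom}(\mathcal Q,\cO(D-2))$, whose dimension is at least $\sum_i(D-a_i)$.

The key to (3) is the identity
\begin{equation}\label{eq:iso}
\sum_{j\in S}\tr\big(\phi_j[X_j(c),X_j(c')]\big)=0\qquad(c,c'\in\mathcal T).
\end{equation}
To prove it, write $c=\partial g$ and $c'=\partial'g$. The matrices $\xi=cN_j/f$ and $\xi'=c'N_j/f$ commute, and \eqref{eq:var} gives $\partial N_j=-[\xi_+,N_j]$ and $\partial'N_j=-[\xi'_+,N_j]$. Therefore
$$
[\xi_-,\xi'_-]=\frac{c'\,\partial N_j-c\,\partial'N_j}f+[\xi_+,\xi'_+].
$$
Thus the left hand side of \eqref{eq:iso} differs from $(c'\,\partial A-c\,\partial'A)/f$ by a polynomial. Differentiating \eqref{eq:rel} gives $g\,\partial A\equiv-2cA\bmod f/d_0$, and similarly for $\partial'$. Since $d_0$ divides $c$ and $c'$, we obtain
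$$
gc'\,\partial A\equiv-2cc'A\equiv gc\,\partial'A\bmod f.
$$
So the left hand side of \eqref{eq:iso} is a polynomial. It has negative degree, by the definition of $\mathcal T$, and \eqref{eq:iso} follows.

Now consider the orthogonal complement in $\fsl(K(t))^r$ of the image in (3). It consists of the $(\zeta_1,\dots,\zeta_r)$ such that $F$ contains the vector with components $Y_j\zeta_iY_j^{-1}$ for $j\in P_i$, and $0$ elsewhere. By \eqref{eq:iso}, this complement is isotropic for the alternating form
$$
(\zeta,\zeta')\mapsto\sum_{i=1}^r\tr\big(\overline\phi_{P_i}[\zeta_i,\zeta'_i]\big).
$$
Each $\overline\phi_{P_i}$ is non-zero, so this form has rank $2r$ on a space of dimension $3r$. Its isotropic subspaces have dimension at most $2r$, and (3) follows.
\end{proof}

\subsection{Comparing the two bounds}

\begin{proof}[Proof of Proposition~\ref{p:rel}]
We attach a gap to each $j\in S$. If $j\leq n/2$, it is the interval from the preceding element of $S\cup\{0\}$ to $j$. If $j>n/2$, it is the interval from $j$ to the next element of $S\cup\{n\}$. Let $e_j$ be its length, with $e_j=0$ if $j\in\{0,n\}$. We call a gap of the second kind special if its reflection in $n/2$ is special for $h$. The special gaps have total length at most $4\kappa$.

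It suffices to show that $\sum_je_j\leq C\kappa$ for a suitable integer $C$. Suppose not, and let $D$ be the least integer for which
$$
\Psi=\sum_{j\in S}\min(e_j,D)\geq C\kappa.
$$
Then $D\leq C\kappa$ and $\Psi\leq C\kappa+\#S\leq2C\kappa$. Hence $|\Omega|\leq2\Psi+4D\leq8C\kappa$.

Consider the $2400$ disjoint sets $\{x:w<|x-n/2|<C_1w\}$, where $w=8C\kappa C_1^i$ and $0\leq i<2400$. One of them meets $\Omega$ in length at most $C\kappa/300$. We fix the corresponding $w$ and put $b=C_1w$. We have $b\leq n/4$, provided that $c_0$ is small enough in terms of $C$. Let $M$ be as in Lemma~\ref{l:many}. Let $M_D$ be the space of its elements of degree $<D$, and let $M'_D\subset M_D$ be the subspace of $b$-trivial elements.

By Lemma~\ref{l:many}(1) and Lemma~\ref{l:param}, the two hypotheses of Lemma~\ref{l:few} amount to at most $10\kappa+9C\kappa/300$ linear conditions on $M_D$. Hence
\begin{equation}\label{eq:upper}
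\dim M_D-\dim M'_D\leq\tfrac3{100}C\kappa+10\kappa.
\end{equation}

For $0\leq i<D$, let $r_i$ be the number of $j\in S$ whose gap is non-special and has length at least $8(i+1)$. Suppose that at least half of these $j$ are at most $n/2$, and denote them by $j_1<\dots<j_r$. Let $\psi$ be $b$-trivial of degree $\leq i$. Then $A_{S'}(\psi)=0$ for $S'=S^-\cup S^0$. By Lemma~\ref{l:gap}, $\overline\psi_P$ vanishes for each of the sets $P=S'\cap[j_a,n]$. It therefore vanishes for each of the $r$ disjoint non-empty sets
$$
S'\cap[j_1,j_2),\quad\dots,\quad S'\cap[j_{r-1},j_r),\quad S'\cap[j_r,n].
$$
By Lemma~\ref{l:many}(3), the $b$-trivial elements of $M$ of degree $\leq i$ generate a module of rank at most $\rho-r_i/2$. If instead most of these $j$ exceed $n/2$, we reach the same conclusion with $S'=S^0\cup S^+$. In that case we use Lemma~\ref{l:sym}, and apply Lemma~\ref{l:gap} to $h$ and the matrices $\sigma\psi_j\sigma$ placed at the indices $n-j$.

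Vectors of degree $\leq i$ whose coefficients of $t^i$ are linearly independent over $K$ are themselves linearly independent over $K(t)$. Thus $\dim M'_D\leq\sum_{i<D}(\rho-r_i/2)$. Moreover,
$$
\sum_{i<D}r_i=\sum_{\text{non-special gaps}}\min\big(\lfloor e_j/8\rfloor,D\big)\geq\frac{\Psi-4\kappa}8-\kappa.
$$
By Lemma~\ref{l:many}(2), we conclude that
$$
\dim M_D-\dim M'_D\geq\tfrac1{16}C\kappa-11\kappa.
$$
This contradicts \eqref{eq:upper} for $C=700$.
\end{proof}

\section{Transversality}\label{s:trans}

We can now prove Proposition~\ref{p:trans}. Partition $U_s\subset V$ into finitely many locally closed sets, according to the set of normal indices and the monic polynomial $d=\gcd(f,g)$. On each piece, failure of transversality at $s$ is a closed condition. This proves constructibility.

Suppose that some piece contains an irreducible subvariety of dimension $\geq n-m$ on which transversality fails. Let $K$ be its function field and let $g\in K[t]$ be its generic point. We have $\deg d\leq m$. Write
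$$
g=dg',\qquad f=df',\qquad n'=\deg f'.
$$
Then $g'$ is coprime to $f'$, its coefficients generate $K$, and $\td(g')\geq n'-m$. In particular, at most $2m$ indices in $[0,n']$ are not normal for $\alpha=g'/f'$. Hence the long blocks have total length at most $4m$. From now on, the notation of Sections~\ref{s:generic} and~\ref{s:relations} refers to the pair $(g',f')$.

By assumption, there is a non-zero cotangent vector $\eta$ of $W$ whose pullback vanishes on the space \eqref{eq:leaf}. Let $S$ be the set of left endpoints of the long blocks on which $\eta$ has a non-zero component. By Lemma~\ref{l:covector}, the pullback of $\eta$ is
$$
\partial\alpha\mapsto\res\big(A_S(\phi)\,\partial\alpha\big),\qquad\text{where }\sum_{j\in S}(1+\deg\phi_j)\leq8m.
$$
The projection $\pi_{g,s}$ is smooth on the space of digits, and so $A_P(\phi)\neq0$ for all non-empty $P\subset S$. In particular $\overline\phi_P\neq0$. Since $g^2/f=dg'^2/f'$, the vanishing on \eqref{eq:leaf} says that
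\begin{equation}\label{eq:B}
d\,g'^2A_S(\phi)\equiv B\bmod f',\qquad\text{with }\deg B<n+n'-2s\leq4m.
\end{equation}
If $\varepsilon$ is small enough, we may apply Proposition~\ref{p:rel} with $\kappa=8m$. It gives $S=S_1\sqcup S_2$, where $S_1\subset[0,8Cm]$ and $S_2\subset[n'-8Cm,n']$. We rewrite \eqref{eq:B} as
$$
g'^2\cdot dA_{S_1}(\phi)\equiv B-dA'_{S_2}(\phi)\bmod f'.
$$
The polynomials $dA_{S_1}(\phi)$ and $B-dA'_{S_2}(\phi)$ both have degree $O(m)$.

Suppose that $S_1\neq\varnothing$, so that $A_{S_1}(\phi)\neq0$. Then these two polynomials determine $g'^2$ modulo a divisor $f''\in k[t]$ of $f'$, of degree $n'-O(m)$. A unit of $\overline K[t]/(f'')$ has only finitely many square roots, since the characteristic is not $2$. Hence $\td(g')=O(m)$, which is impossible for small $\varepsilon$.

Thus $S=S_2$. Comparing degrees, we have $B=dA'_S(\phi)$, and so $\deg A'_S(\phi)<2(n'-s)$. It follows that
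$$
\res\big(A_S(\phi)\,cg'^2/f'\big)=\res\big(A'_S(\phi)\,c/f'\big)=0\qquad\text{whenever }\deg c<2s-n'.
$$
Let $h'$ be the inverse of $g'$ modulo $f'$. The deformation $\partial g'\equiv cg'^2$ corresponds to $\partial h'=-c$. Hence the pullback of $\eta$ vanishes on every first order deformation of $h'$ that fixes the first $2(n'-s)$ digits of $h'/f'$, or equivalently that fixes $Y_{n'-s}(h')$.

On the other hand, let $[j,j']$ be a long block with $j\in S$. By Lemma~\ref{l:sym}, we have $Y_{j,j'}(g')^*=Y_{n'-j',n'-j}(h')$, and
$$
n'-s\leq n'-j'<n'-j\leq8Cm\leq n'/2.
$$
The first $n'$ digits of $h'/f'$ can be deformed freely. By \eqref{eq:product} with $N=n'$, we can therefore deform all these matrices arbitrarily while fixing $Y_{n'-s}(h')$. Hence $\eta=0$. This contradiction proves Proposition~\ref{p:trans}, and completes the proof of Theorem~\ref{t:main}.

\section{Applications}\label{s:app}

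A type $(d_1,\dots,d_r)$ is determined by its set $J\subset\{1,\dots,n-1\}$ of proper partial sums, which has $r-1$ elements. The characteristic function of the set of numerators of this type is
\begin{equation}\label{eq:IE}
\sum_{J\subset I\subset\{1,\dots,n-1\}}(-1)^{|I\setminus J|}\,\mathbf 1_{Z_I}.
\end{equation}
If we replace $\mathbf 1_{Z_I}$ by $(1-x^{-1})^{|I|}$, this sum becomes $(x-1)^{r-1}/x^{n-1}$. Summing \eqref{eq:IE} over the types in $\mathcal S$ produces at most $3^{n-1}$ terms.

\begin{proof}[Proof of Theorem~\ref{t:motivic}]
If $X$ is smooth of pure dimension $N$, then the Hodge realisation of $\LL^{-N}[X]$ is $\sum_r(-1)^r[H^r(X)^\vee]$, by Poincar\'e duality. The term of index $r$ has weights $\leq-r$. By Theorem~\ref{t:main} and the comparison with singular cohomology, the terms with $r<\delta n$ agree for $X=Z_I$ and $X=T\times\Gm^I$. Hence $[Z_I]-[T](1-\LL^{-1})^{|I|}$ has weight at most $2n-\delta n$. We conclude using \eqref{eq:IE}.
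\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
If $X$ is smooth of pure dimension $N$ over $\F_q$, then $q^{-N}\#X(\F_q)$ is the alternating sum of the traces of the arithmetic Frobenius on the groups $H^r(X_{\overline\F_q},\Ql)$. By Deligne \cite{deligne}, the eigenvalues on $H^r$ have absolute value at most $q^{-r/2}$. The morphism in Theorem~\ref{t:main} is defined over $\F_q$, and so
$$
\left|\#Z_I(\F_q)-\varphi(f)(1-q^{-1})^{|I|}\right|\leq(b_1+b_2)\,q^{n-\delta n/2},
$$
where $b_1$ and $b_2$ are the sums of the Betti numbers of $Z_I$ and of $T\times\Gm^I$. Clearly $b_2\leq4^n$.

Katz \cite{katz} has shown that the compactly supported Betti numbers of a hypersurface of degree at most $e$ in $\A^N$ add up to at most $12(e+3)^{N+1}$. Now $Z_I$ is isomorphic to the hypersurface $yH_n\prod_{i\in I}H_i=1$ in $\A^{n+1}$, which is smooth and has degree at most $n^2+1$. Thus $b_1\leq12(n^2+4)^{n+2}$, and $3^{n-1}(b_1+b_2)=O(n^{3n})$. The theorem follows from \eqref{eq:IE}.
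\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:toda}]
Consider a matrix in $J(f)$, with diagonal entries $x_1,\dots,x_n$ and subdiagonal entries $y_1,\dots,y_{n-1}$. Let $p_i$ be the characteristic polynomial of the submatrix obtained by deleting the first $i$ rows and columns. Then $p_0=f$, $p_{n-1}=t-x_n$, $p_n=1$, and
$$
p_{i-1}=(t-x_i)p_i-y_ip_{i+1}\qquad(1\leq i<n).
$$
This is Euclid's algorithm for the pair $(f,p_1)$, with the remainders normalised to be monic. Hence sending the matrix to $p_1$ identifies $J(f)$ with the variety of monic numerators of type $(1,\dots,1)$. It follows that $Z_I\simeq J(f)\times\Gm$ for $I=\{1,\dots,n-1\}$. By Theorem~\ref{t:main}, the Poincar\'e polynomial of $Z_I$ agrees with $(1+z)^{n-1+\omega(f)}$ in degrees $<\delta n$. The corollary follows on dividing by $1+z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers. \emph{Ast\'erisque} \textbf{100} (1982).

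\bibitem{bilu} M. Bilu, Motivic Euler products and motivic height zeta functions. \emph{Mem. Amer. Math. Soc.} \textbf{282} (2023).

\bibitem{blackburn} S. R. Blackburn, Orthogonal sequences of polynomials over arbitrary fields. \emph{J. Number Theory} \textbf{68} (1998), 99--111.

\bibitem{BK} J. Bourgain and A. Kontorovich, On Zaremba's conjecture. \emph{Ann. of Math.} \textbf{180} (2014), 137--196.

\bibitem{CK} L. Casian and Y. Kodama, Toda lattice, cohomology of compact Lie groups and finite Chevalley groups. \emph{Invent. Math.} \textbf{165} (2006), 163--208.

\bibitem{CCMM} F. R. Cohen, R. L. Cohen, B. M. Mann and R. J. Milgram, The topology of rational functions and divisors of surfaces. \emph{Acta Math.} \textbf{166} (1991), 163--221.

\bibitem{cohen} P. Cohen, An analytic heuristic for multiplicity computation for Zaremba's conjecture. arXiv:1608.08690.

\bibitem{deligne} P. Deligne, La conjecture de Weil, II. \emph{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

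\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity. \emph{Comm. Math. Phys.} \textbf{147} (1992), 395--430.

\bibitem{friesen} C. Friesen, Rational functions over finite fields having continued fraction expansions with linear partial quotients. \emph{J. Number Theory} \textbf{126} (2007), 185--192.

\bibitem{FH} C. Friesen and D. Hensley, The statistics of continued fractions for polynomials over a finite field. \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 2661--2673.

\bibitem{GMPP} N. Gim\'enez, G. Matera, M. P\'erez and M. Privitelli, Average-case complexity of the Euclidean algorithm with a fixed polynomial over a finite field. arXiv:2001.03222.

\bibitem{hooley} C. Hooley, On the number of points on a complete intersection over a finite field. With an appendix by N. M. Katz. \emph{J. Number Theory} \textbf{38} (1991), 338--358.

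\bibitem{katz} N. M. Katz, Sums of Betti numbers in arbitrary characteristic. \emph{Finite Fields Appl.} \textbf{7} (2001), 29--44.

\bibitem{malagoli} F. Malagoli, \emph{Continued fractions in function fields: polynomial analogues of McMullen's and Zaremba's conjectures}. Ph.D. thesis, Universit\`a di Pisa. arXiv:1704.02640.

\bibitem{MS} J. P. Mesirov and M. M. Sweet, Continued fraction expansions of rational expressions with irreducible denominators in characteristic 2. \emph{J. Number Theory} \textbf{27} (1987), 144--148.

\bibitem{nied} H. Niederreiter, Rational functions with partial quotients of small degree in their continued fraction expansion. \emph{Monatsh. Math.} \textbf{103} (1987), 269--288.

\bibitem{sawin} W. Sawin, Square-root cancellation for sums of factorization functions over short intervals in function fields. \emph{Duke Math. J.} \textbf{170} (2021), 997--1026.

\bibitem{segal} G. Segal, The topology of spaces of rational functions. \emph{Acta Math.} \textbf{143} (1979), 39--72.

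\bibitem{shkredov} I. D. Shkredov, On some results of Korobov and Larcher and Zaremba's conjecture. arXiv:2603.14116.

\bibitem{tomei} C. Tomei, The topology of isospectral manifolds of tridiagonal matrices. \emph{Duke Math. J.} \textbf{51} (1984), 981--996.

\bibitem{verdier} J.-L. Verdier, Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee. \emph{Ast\'erisque} \textbf{101--102} (1983), 332--364.

\bibitem{zaremba} S. K. Zaremba, La m\'ethode des ``bons treillis'' pour le calcul des int\'egrales multiples. \emph{Applications of number theory to numerical analysis}, 39--119, Academic Press, 1972.

\bibitem{zhang} X. Zhang, Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture. arXiv:2605.02518.

\end{thebibliography}

\end{document}
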